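\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\SL}{\mathrm{SL}_2(\bbZ)}
\newcommand{\vz}{{\boldsymbol{z}}}
\newcommand{\vv}{{\boldsymbol{v}}}
\newcommand{\vw}{{\boldsymbol{w}}}
\newcommand{\val}{{\boldsymbol{\alpha}}}
\newcommand{\vbe}{{\boldsymbol{\beta}}}
\newcommand{\vzero}{{\boldsymbol{0}}}

\begin{document}

\title{A short proof of the embedding theorem\\
for Weyl invariant $E_8$ Jacobi forms}
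\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sakai proved that every Weyl invariant $E_8$ weak Jacobi form is a
polynomial in the coefficients of the Seiberg--Witten curve of the
E-string. His proof depends on a computer-assisted structure theorem of
Sun and Wang. We give a direct proof that can be checked by hand from the
published formulas for the curve. A Jacobian argument settles the question
away from the zeros of $E_4$. At these zeros one relation of index five is
needed. We obtain its existence from the determinant of an automorphism of
order three, and its coefficients from Hecke eigenvalues.
\end{abstract}

\section{Introduction and summary}

Weyl invariant Jacobi forms extend the Jacobi forms of Eichler and Zagier
\cite{EZ} to several elliptic variables, acted on by the Weyl group of a
root system $R$. The weak forms make up a bigraded algebra $J^R_{*,*}$
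over $M_*=\bbC[E_4,E_6]$. By a theorem of Wirthm\"uller \cite{Wir}, this
algebra is free whenever $R$ is irreducible and different from $E_8$.
Wang showed that it is not free for $E_8$ \cite{Wang1}.

A substitute for free generators came from string theory. The
Seiberg--Witten curve of the E-string, found by Eguchi and Sakai
\cite{ES}, has nine coefficients $a_2,a_3,a_4,b_1,\ldots,b_6$ that behave
like weak Jacobi forms except for poles at the zeros of $E_4$. Sakai wrote
them in terms of nine holomorphic Jacobi forms $A_i,B_j$ \cite{Sakai11}.
He conjectured in \cite{Sakai17}, and proved in
\cite[Theorem 3.1]{Sakai22}, that
\begin{align}
J^{E_8}_{*,*}\subsetneq M_*[a_2,a_3,a_4,b_1,\ldots,b_6].
\label{eq:main}
\end{align}
This inclusion underlies the identification of $J^{E_8}_{*,*}$ with a ring
of covariants of binary forms \cite{Sakai24}, and it has been applied to
K3 surfaces \cite{Sakai26}.

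The only earlier proof we know, that of \cite{Sakai22}, starts from the
structure theorem of Sun and Wang \cite[Theorem 1.1]{SW}. Their theorem
involves a polynomial $P_{16,5}$ in $E_6,A_i,B_j$, whose vanishing at the
zeros of $E_4$ was discovered numerically in \cite{DZ}. They prove this
vanishing by a computer check of an identity of weight $22$. They also
evaluate a $9\times9$ Jacobian from the expansions of $A_i,B_j$ up to
$q^7$, and construct eight auxiliary forms. To deduce \eqref{eq:main},
Sakai expands $A_i,B_j$ and $P_{16,5}/E_4$ explicitly in $a_i,b_j$ and
then removes powers of the discriminant by descent.

In this paper we prove \eqref{eq:main} without the structure theorem and
without any of these calculations. About $a_i,b_j$ we quote only their
defining formulas \cite{Sakai11} and their limits at the cusp \cite{ES},
which are the data with which the conjecture was stated in \cite{Sakai17}.
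We apply Wang's Jacobian argument \cite{Wang2} to $a_i,b_j$ themselves,
whose Jacobian is fixed up to a constant by its weight. This leaves only
the point $\tau=e^{2\pi i/3}$. There it suffices to know a three-term
relation modulo $A_1$, and our main new step is a short derivation of that
relation.

Section~\ref{sec:pre} recalls the known material, including a proof of the
Jacobian criterion. Section~\ref{sec:rho} derives the relation, and
section~\ref{sec:main} proves the theorem. The formulas for $a_i,b_j$ are
reproduced in Appendix~\ref{app:ab}.

\section{Preliminaries}\label{sec:pre}

\subsection{Definitions}

Let $L$ be the $E_8$ lattice and $W$ its Weyl group. The roots are
$\pm\boldsymbol{e}_i\pm\boldsymbol{e}_j$ $(i<j)$ and the vectors
$(\pm\frac12,\ldots,\pm\frac12)$ with an even number of minus signs. For
$\tau$ in the upper half plane $\bbH$ put $q=e^{2\pi i\tau}$. Let
$\Delta=(E_4^3-E_6^2)/1728$ and $\rho=e^{2\pi i/3}$. The zeros of the
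Eisenstein series $E_4$ are simple and form the $\SL$-orbit of $\rho$.
Neither $E_6$ nor $\Delta$ vanishes at $\rho$.

\begin{dfn}
A $W(E_8)$-invariant weak Jacobi form of weight $k$ and index $m$ is a
holomorphic function $\varphi$ on $\bbH\times\bbC^8$ such that
\begin{enumerate}
\item[(i)] $\varphi(\tau,w\vz)=\varphi(\tau,\vz)$ for $w\in W$;
\item[(ii)] $\varphi(\tau,\vz+\tau\val+\vbe)
 =e^{-m\pi i(\tau\val^2+2\vz\cdot\val)}\varphi(\tau,\vz)$
 for $\val,\vbe\in L$;
\item[(iii)] $\varphi|_{k,m}\gamma=\varphi$ for all
 $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL$,
 where
\[
(\varphi|_{k,m}\gamma)(\tau,\vz)
=(c\tau+d)^{-k}e^{-m\pi ic\vz^2/(c\tau+d)}\,
 \varphi\Bigl(\frac{a\tau+b}{c\tau+d},\frac{\vz}{c\tau+d}\Bigr);
\]
\item[(iv)] the $q$-expansion of $\varphi$ has no negative powers.
\end{enumerate}
These functions form a space $J^{E_8}_{k,m}$, and
$J^{E_8}_{*,*}=\bigoplus_{k,m}J^{E_8}_{k,m}$.
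\end{dfn}

For fixed $\tau$, let $V_m(\tau)$ be the space of entire functions of
$\vz$ satisfying (i) and (ii). We use the following classical facts on
theta functions (see e.g.~\cite[Ch.~13]{Kac}). One has $V_m(\tau)=0$ for
$m<0$ and $V_0(\tau)=\bbC$. For $m>0$ a basis is given by
\begin{align}
\theta_O(\tau,\vz)=\sum_{\vw\in L,\ \vw+mL\in O}
 e^{\pi i\tau\vw^2/m+2\pi i\vw\cdot\vz},
\label{eq:theta}
\end{align}
where $O$ runs over the $W$-orbits in $L/mL$. By Poisson summation, the
$\bbC$-span of the $\theta_O$ is stable under the action $|_{4,m}$ of
$\SL$. The orbits correspond to the dominant weights of level at most $m$,
so $\dim V_m(\tau)$ is the number of monomials of degree $m$ in nine
variables of degrees $1,2,2,3,3,4,4,5,6$. In particular,
\begin{align}
\dim V_4(\tau)=10,\qquad \dim V_5(\tau)=15.
\label{eq:dim}
\end{align}

Let $\bbD$ be the disc $|q|<1$. For open $U\subset\bbD$, let $V_m(U)$ be
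the space of holomorphic functions of $(q,\vz)\in U\times\bbC^8$ that
satisfy (i) and (ii) for $q\ne0$. Then $J^{E_8}_{k,m}\subset V_m(\bbD)$,
and $V_0(U)$ is the ring $\cO(U)$ of holomorphic functions on $U$.

\subsection{Holomorphic and meromorphic Jacobi forms}

The Jacobi forms $A_i\in J^{E_8}_{4,i}$ $(i=1,\ldots,5)$ and
$B_j\in J^{E_8}_{6,j}$ $(j=2,3,4,6)$ are constructed in
\cite[Appendix A]{Sakai11}. They are normalized by
$A_i(\tau,\vzero)=E_4$ and $B_j(\tau,\vzero)=E_6$. We need the explicit
definitions of only four of them:
\begin{align}
\begin{aligned}
A_1&=\sum_{\vw\in L}q^{\vw^2/2}e^{2\pi i\vw\cdot\vz},\\
A_p&=\frac{1}{p^3+1}\Bigl(p^3A_1(p\tau,p\vz)
 +\frac1p\sum_{n=0}^{p-1}A_1\bigl(\tfrac{\tau+n}{p},\vz\bigr)\Bigr)
 \qquad(p=2,3,5).
\end{aligned}
\label{eq:Ap}
\end{align}

The functions $a_i,b_j$ are defined by the formulas of
Appendix~\ref{app:ab}. They are holomorphic where $E_4\ne0$ and satisfy
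(i)--(iii), with weights $4-6i$, $6-6j$ and indices $i$, $j$ respectively.
Eguchi and Sakai showed that they are finite at $q=0$
\cite[Sec.~5 and Appendix B]{ES} (see also \cite[Sec.~3.2]{Sakai17}), with
values $b_1^{(0)}=-4$ and
\begin{align}
\begin{aligned}
a_2^{(0)}&=-\tfrac23w_1+12w_8+\cdots,\qquad&
b_2^{(0)}&=-\tfrac1{18}w_1-3w_8+\cdots,\\
a_3^{(0)}&=-2w_2+\cdots,&
b_3^{(0)}&=-\tfrac16w_2-4w_7+\cdots,\\
a_4^{(0)}&=-4w_3-16w_6+\cdots,&
b_4^{(0)}&=-\tfrac13w_3-\tfrac{16}3w_6+\cdots,\\
&&b_5^{(0)}&=-4w_5+\cdots,\\
&&b_6^{(0)}&=-4w_4+\cdots.
\end{aligned}
\label{eq:cusp}
\end{align}
Here $w_n$ is the sum of $e^{2\pi i\vw\cdot\vz}$ over the Weyl orbit of
the $n$th fundamental weight, and the dots stand for polynomials in the
$w_n$ shown on earlier lines. The $w_n$ are algebraically independent
\cite[Ch.~VI, \S3]{Bou}, so their Jacobian with respect to $\vz$ is not
identically zero.

The poles of $a_i,b_j$ can be absorbed into two functions. Put
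\begin{align}
Y=3E_6A_5-110A_3B_2-120A_2B_3,\qquad
X_1=\frac{A_1}{E_4},\qquad X_5=\frac{Y}{E_4},
\label{eq:Y}
\end{align}
and let $X=(X_1,A_2,B_2,A_3,B_3,A_4,B_4,X_5,B_6)$. We write $(A,B)$ and
$(a,b)$ for the other two systems of nine functions, also ordered by index.

\begin{prop}\label{prop:X}
Let $K=\bbC[E_4,E_6,(E_6\Delta)^{-1}]$. Then $K[a,b]=K[X]$, and the
determinant of $\partial(a,b)/\partial X$ is a non-zero constant times
$E_6^{-1}\Delta^{-14}$.
\end{prop}
\begin{proof}
Take any formula of Appendix~\ref{app:ab}, and let $E_4^n$ be the power of
$E_4$ in its denominator. Each term of the numerator that is not
underlined has total degree at least $n$ in $E_4$ and $A_1$. The
underlined terms add up to $7E_4^4E_6Y$ in $b_5$ and to
$-63E_4^4E_6^4A_1Y$ in $b_6$. Hence the substitution
\[
A_1=E_4X_1,\qquad A_5=(E_4X_5+110A_3B_2+120A_2B_3)/(3E_6)
\]
cancels $E_4^n$, and $a_i,b_j\in K[X]$. Up to polynomials in the members
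of $X$ of lower index, we read off
\begin{gather*}
b_1=-4X_1,\qquad a_2\equiv-\frac{6A_2}{\Delta},\qquad
b_2\equiv\frac{5B_2}{6\Delta},\\
a_3\equiv-\frac{7E_6A_3+20E_4B_3}{9\Delta^2},\qquad
b_3\equiv-\frac{7E_4^2A_3+20E_6B_3}{108\Delta^2},\\
a_4\equiv\frac{2A_4}{\Delta^2},\qquad
b_4\equiv-\frac{5B_4}{\Delta^2},\qquad
b_5\equiv-\frac{168X_5}{E_6\Delta^2},\qquad
b_6\equiv-\frac{40B_6}{9\Delta^3}.
\end{gather*}
The block of index $3$ has determinant $-2240/(9\Delta^3)$. So the change
of variables is block triangular with diagonal blocks invertible over $K$,
and both claims follow.
\end{proof}

\subsection{The Jacobian criterion}

Consider the product over the $120$ positive roots
\[
\Phi=\prod_{\val>0}\Bigl(\sin(\pi\val\cdot\vz)\prod_{n=1}^\infty
 \frac{(1-q^ne^{2\pi i\val\cdot\vz})(1-q^ne^{-2\pi i\val\cdot\vz})}
      {(1-q^n)^2}\Bigr).
\]
It is holomorphic on $\bbD\times\bbC^8$, anti-invariant under $W$, and not
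identically zero for any fixed $q$. For $q\ne0$ its zeros are the
hyperplanes $\val\cdot\vz\in\bbZ+\tau\bbZ$, each of multiplicity one. Each
factor is a constant times $\vartheta_1(\val\cdot\vz,\tau)/\eta(\tau)^3$,
and $\sum_{\val>0}(\val\cdot\vz)^2=30\vz^2$. Thus $\Phi$ satisfies (ii)
and (iii) with weight $-120$ and index $30$.

For $f=(f_1,\ldots,f_9)$ with $f_i\in V_{m_i}(U)$, set
\begin{align}
N(f)=\det\Bigl(m_if_i,\frac{\partial f_i}{\partial z_1},\ldots,
 \frac{\partial f_i}{\partial z_8}\Bigr)_{i=1,\ldots,9},\qquad
D(f)=\frac{N(f)}{\Phi}.
\end{align}
Up to an exponential factor, $N(f)$ is the ordinary Jacobian of the
functions $e^{m_iz_0}f_i$ of $z_0,\ldots,z_8$. The chain rule therefore
gives $D(g)=\det(\partial g/\partial f)\,D(f)$ whenever
$g_1,\ldots,g_9\in\cO(U)[f]$ are homogeneous in the index.

The next proposition is a local form of Wang's criterion
\cite[Propositions 2.2 and 2.3]{Wang2}, and the proof follows his.

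\begin{prop}\label{prop:jac}
Suppose that all $m_i>0$ and $\sum m_i=30$. Then $D(f)\in\cO(U)$. If
$D(f)$ has no zero in $U$, then for every $m$ the monomials of index $m$
in $f$ span $V_m(U)$ over $\cO(U)$, and they are linearly independent at
each $q\in U$.
\end{prop}
\begin{proof}
First let the $m_i$ be arbitrary, with sum $M$. The determinant $N(f)$ is
anti-invariant under $W$. It satisfies (ii) with index $M$, because the
extra terms from differentiating (ii) are multiples of the first column.
If $\val\cdot\vz=n\tau+l$ for a root $\val$ and $n,l\in\bbZ$, the
reflection in $\val$ sends $\vz$ to $\vz-(n\tau+l)\val$. The factor in
(ii) for this translation is $1$, so $N(f)=-N(f)$ at $\vz$. Hence $D(f)$
is holomorphic outside $\{q=\Phi=0\}$. This set has codimension two, so
$D(f)\in V_{M-30}(U)$. For $M=30$ this is the first claim.

Now let $M=30$ and $\varphi\in V_m(U)$ with $m>0$. Cramer's rule gives
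\[
m\varphi\,D(f)=\sum_{i=1}^9m_if_i\,
 D(f_1,\ldots,f_{i-1},\varphi,f_{i+1},\ldots,f_9),
\]
and the last factor lies in $V_{m-m_i}(U)$. If $D(f)$ has no zero, the
spanning property follows by induction on $m$. Independence holds because,
for each $q$, the functions $e^{m_iz_0}f_i$ have non-zero Jacobian.
\end{proof}

\section{Jacobi forms at a zero of $E_4$}\label{sec:rho}

In this section we write $V_m=V_m(\rho)$ and restrict Jacobi forms to
$\tau=\rho$. Note that $A_1(\rho,\cdot)\ne0$, as its constant Fourier
coefficient in $\vz$ is $1$. We first show that there is a relation of
index five, and then identify it.

\begin{prop}\label{prop:exist}
The subspace $A_1V_4\subset V_5$ contains $B_2B_3$, or $A_2A_3$, or a
non-trivial linear combination of $A_5$, $A_3B_2$, $A_2B_3$.
\end{prop}
\begin{proof}
Let $m=4$ or $5$, and let $\chi$ be the determinant of the representation
$|_{4,m}$ of $\SL$ on the span of the $\theta_O$. By \eqref{eq:theta}, the
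eigenvalues of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$
are $m$th roots of unity. The conjugates of this matrix generate $\SL$, so
$\chi^m=1$. The matrix
$\gamma=\left(\begin{smallmatrix}-1&-1\\1&0\end{smallmatrix}\right)$ has
order three, and hence $\chi(\gamma)=1$.

Since $\gamma$ fixes $\rho$, the operator $|_{k,m}\gamma$ restricts to
$\rho^{-k}\sigma$ on $V_m$, where
\[
(\sigma f)(\vz)=e^{-m\pi i\vz^2/\rho}f(\vz/\rho).
\]
Thus $\sigma$ multiplies a Jacobi form of weight $k$ by $\rho^k$, and its
determinant on $V_m$ is $\rho^{4\dim V_m}$. Moreover
$\sigma(A_1f)=\rho^4A_1\,\sigma f$. By \eqref{eq:dim}, the quotient
$V_5/A_1V_4$ has dimension five, and the determinant of $\sigma$ on it is
$\rho^{60}/\rho^{40+40}=\rho$.

The forms $B_2B_3,\ A_2A_3,\ A_5,\ A_3B_2,\ A_2B_3$ have eigenvalues
$1,\rho^2,\rho,\rho,\rho$, whose product is $\rho^2$. So they are not a
basis of the quotient, and are linearly dependent in it. Separating the
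eigenvalues gives the claim.
\end{proof}

\begin{prop}\label{prop:rel}
At $\tau=\rho$ one has $Y=A_1G$ for some $G\in V_4$.
\end{prop}
\begin{proof}
We expand at $\vz=\vzero$. By Chevalley's theorem \cite[Ch.~V, VI]{Bou},
$\bbC[[\vz]]^W$ is a power series ring in eight invariants, of degrees
$2,8,12,14,18,20,24,30$. Let $\fm$ be its maximal ideal. It contains every
$A_i$, because $E_4(\rho)=0$. Put
\[
\vv=(1,1,r,0,0,0,0,0),\qquad r=\sqrt{-2}.
\]
For $F\in\bbC[[\vz]]^W$ let $\ell_2(F)\vz^2$ be its quadratic term, and
let $\ell_8(F),\ell_{14}(F)$ be the coefficients of $s^8,s^{14}$ in
$F(s\vv)$. Since $\vv^2=0$, we have $F(s\vv)=O(s^8)$ for $F\in\fm$. Hence
$\ell_2,\ell_8,\ell_{14}$ vanish on $\fm^2$.

To evaluate these functionals on the $A_i$, let $\tau$ vary for a moment
and put $h_d(\tau)=\ell_d(A_1)$. By \eqref{eq:Ap},
\begin{align}
\ell_d(A_p)=\frac{T_ph_d}{p^3+1}\qquad(p=2,3,5),
\label{eq:hecke}
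\end{align}
where $T_p$ is the Hecke operator of weight $d+4$. Applying the Laplacian
in $\vz$ to $A_1$ gives $h_2=-\frac{\pi^2}{2}q\,dE_4/dq$. For $d=8,14$,
property (iii) and $\vv^2=0$ show that $h_d$ is a cusp form of weight
$d+4$. Its coefficient of $q$ is $(2\pi i)^d/d!$ times the sum over the
roots
\[
\sum_{\val}(\val\cdot\vv)^d
=2^{d+1}+40+20r^d+8\operatorname{Re}(1+r)^d
 +64\bigl(\tfrac r2\bigr)^d+64\operatorname{Re}\bigl(1+\tfrac r2\bigr)^d.
\]
This sum is $1080$ for $d=8$ and $41580$ for $d=14$. So $h_2,h_8,h_{14}$
are non-zero multiples of, respectively,
\begin{align*}
\tfrac1{240}\,q\,dE_4/dq&=q+18q^2+84q^3+292q^4+630q^5+\cdots,\\
\Delta&=q-24q^2+252q^3-1472q^4+4830q^5+\cdots,\\
E_6\Delta&=q-528q^2-4284q^3+147712q^4-1025850q^5+\cdots.
\end{align*}
Each series is an eigenfunction of $T_p$, with its $p$th coefficient as
eigenvalue. Indeed, the first is the derivative of an eigenform, and the
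other two span their spaces of cusp forms. None of them vanishes at
$\rho$. By \eqref{eq:hecke}, the ratios $\ell_d(A_i)/\ell_d(A_1)$ at
$\tau=\rho$ are
\begin{align}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc}
 &A_1&A_2&A_3&A_5\\ \hline
d=2&1&2&3&5\\
d=8&1&-8/3&9&115/3\\
d=14&1&-176/3&-153&-24425/3
\end{array}
\label{eq:table}
\end{align}
The first three columns have determinant $1092$, and the kernel of the
whole matrix is spanned by $(555,-120,-110,3)$.

We now go through the cases of Proposition~\ref{prop:exist}. The product
$B_2B_3$ is not divisible by $A_1$, since it does not vanish at
$\vz=\vzero$. By \eqref{eq:table}, $A_1,A_2,A_3$ are linearly independent
in $\fm/\fm^2$. They can thus be taken as three of the variables of the
power series ring, so $A_2A_3$ is not divisible by $A_1$ either. Therefore
\[
\lambda_2A_2B_3+\lambda_3A_3B_2+\lambda_5E_6A_5=A_1G
\]
with $G\in V_4$ and $(\lambda_2,\lambda_3,\lambda_5)\ne0$. Reduce this
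modulo $\fm^2$, using $B_j\equiv E_6(\rho)$ modulo $\fm$. We find that
$(-G(\vzero)/E_6(\rho),\lambda_2,\lambda_3,\lambda_5)$ lies in the kernel
of \eqref{eq:table}. After rescaling,
$(\lambda_2,\lambda_3,\lambda_5)=(-120,-110,3)$, and the left-hand side is
$Y$.
\end{proof}

\section{Main theorem}\label{sec:main}

\begin{thm}[{Sakai \cite[Theorem 3.1]{Sakai22}}]
The algebra of $W(E_8)$-invariant weak Jacobi forms satisfies
\[
J^{E_8}_{*,*}\subsetneq
\bbC[E_4,E_6,a_2,a_3,a_4,b_1,b_2,b_3,b_4,b_5,b_6].
\]
More precisely, each $\varphi\in J^{E_8}_{k,m}$ is a unique $M_*$-linear
combination of the monomials of index $m$ in $a_i,b_j$.
\end{thm}
\begin{proof}
\emph{Step 1: away from the zeros of $E_4$.}
Let $U=\{q\in\bbD\mid E_4\ne0\}$, which contains the cusp $q=0$. The
indices of $a_i,b_j$ add up to $30$, so $D(a,b)\in\cO(U)$. Their weights
add up to $-132$, and each of the eight derivatives raises the weight of
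the determinant by one. Thus $D(a,b)$ has weight $-132+8+120=-4$. It is
non-zero at $q=0$, because $b_1^{(0)}=-4$ and \eqref{eq:cusp} is block
triangular with invertible diagonal blocks.

By \eqref{eq:Y}, $D(X)=3E_6E_4^{-2}D(A,B)$. Proposition~\ref{prop:X} then
shows that $E_4^2D(a,b)$ is a constant times $\Delta^{-14}D(A,B)$, which
is holomorphic on $\bbH$. So $E_4^2D(a,b)$ is a non-zero modular form of
weight $4$, and
\begin{align}
D(a,b)=\frac{c}{E_4},\qquad D(X)=\frac{c'E_6\Delta^{14}}{E_4}
\qquad(c,c'\in\bbC^\times).
\label{eq:D}
\end{align}
By Proposition~\ref{prop:jac}, any $\varphi\in J^{E_8}_{k,m}$ has a unique
expansion
\begin{align}
\varphi=\sum_\mu g_\mu\,\mu,\qquad g_\mu\in\cO(U),
\label{eq:exp}
\end{align}
over the monomials $\mu$ of index $m$ in $a_i,b_j$. By uniqueness and
(iii), $g_\mu$ transforms as a modular form of weight $k-\mathrm{wt}(\mu)$.
It remains to show that $g_\mu$ is holomorphic at $\rho$.

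\medskip\noindent
\emph{Step 2: near $\rho$.}
Let $U'$ be a small disc around $q_0=e^{2\pi i\rho}$ on which
$E_6\Delta\ne0$ and $E_4$ vanishes only at $q_0$. Using the basis
\eqref{eq:theta}, extend the function $G$ of Proposition~\ref{prop:rel} to
an element of $V_4(U')$. Since the zero of $E_4$ is simple,
\[
C:=\frac{Y-A_1G}{E_4}=X_5-X_1G
\]
belongs to $V_5(U')$. Consider the holomorphic system
\[
f=(A_1,A_2,B_2,A_3,B_3,A_4,B_4,C,B_6).
\]
Over $U'\setminus\{q_0\}$, \eqref{eq:D} and Proposition~\ref{prop:jac}
show that $G$ is a polynomial in the members of $X$ of index at most $4$.
The chain rule gives
\[
D(f)=E_4D(X)=c'E_6\Delta^{14},
\]
and by continuity this holds at $q_0$ too. So Proposition~\ref{prop:jac}
applies to $f$ on all of $U'$. In particular $G$, being of index $4$, is a
polynomial over $\cO(U')$ in the first seven members of $f$. Hence both
$A_1=E_4X_1$ and $C=X_5-X_1G$ lie in $\cO(U')[X]$. With
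Proposition~\ref{prop:X} we obtain
\[
\varphi\in\cO(U')[f]\subset\cO(U')[X]=\cO(U')[a,b].
\]
The monomials $\mu$ are independent at each point of $U$, so this
expansion agrees with \eqref{eq:exp} on $U'\setminus\{q_0\}$. Thus every
$g_\mu$ is holomorphic at $\rho$, and by modularity at all zeros of $E_4$.
This proves $g_\mu\in M_*$.

Finally, $b_1=-4A_1/E_4$ has a pole along $\tau=\rho$, since
$A_1(\rho,\cdot)\ne0$. The inclusion is therefore proper.
\end{proof}

\begin{rem*}
The polynomial $P_{16,5}$ of \cite{DZ} is congruent to $7E_6Y$ modulo
$A_1$. Proposition~\ref{prop:rel} is thus a weak form of
\cite[Theorem 1.1(1)]{SW}, and the idea of trading $A_5$ for a quotient by
$E_4$ also comes from \cite{SW}. The weak form suffices because $G$ never
has to be identified. Accordingly we neither use nor reprove the
Sun--Wang theorem or its corollary \cite[Theorem 3.2]{Sakai22}. The
independence of the functions \eqref{eq:cusp} was already used in
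\cite{Sakai22}, and the first formula of \eqref{eq:D} is recorded, with
its constant, in \cite[Sec.~3.1]{Sakai24}. The link between index-raising
operators and Hecke operators in \eqref{eq:hecke} goes back to \cite{EZ}.
\end{rem*}

\appendix

\section{Coefficients of the Seiberg--Witten curve}\label{app:ab}

The following definitions are those of \cite[Appendix A]{Sakai11}; see
also \cite[Sec.~3.2]{Sakai17}. We underline the six terms singled out in
the proof of Proposition~\ref{prop:X}.
{\small
\begin{align*}
b_1&=-\frac{4A_1}{E_4},\qquad
a_2=\frac{6(-E_4A_2+A_1^2)}{E_4\Delta},\qquad
b_2=\frac{5(E_4^2B_2-E_6A_1^2)}{6E_4^2\Delta},\\
a_3&=\frac{1}{9E_4^2\Delta^2}
  \Bigl(-7E_4^2E_6A_3-20E_4^3B_3
  -9E_4E_6A_1A_2+30E_4^2A_1B_2+6E_6A_1^3\Bigr),\\
b_3&=\frac{1}{108E_4^3\Delta^2}
  \Bigl(-7E_4^5A_3-20E_4^3E_6B_3-9E_4^4A_1A_2+30E_4^2E_6A_1B_2\\
&\quad+(16E_4^3-10E_6^2)A_1^3\Bigr),\\
a_4&=\frac{1}{864E_4^3\Delta^3}
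  \Bigl((E_4^6-E_4^3E_6^2)A_4+(56E_4^5-56E_4^2E_6^2)A_1A_3
  -27E_4^5A_2^2\\
&\quad-90E_4^3E_6A_2B_2-75E_4^4B_2^2+(180E_4^4-36E_4E_6^2)A_1^2A_2\\
&\quad+240E_4^2E_6A_1^2B_2+(-210E_4^3+18E_6^2)A_1^4\Bigr),\\
b_4&=\frac{1}{1728E_4^4\Delta^3}
  \Bigl((-5E_4^7+5E_4^4E_6^2)B_4+(80E_4^6-80E_4^3E_6^2)A_1B_3\\
&\quad+9E_4^5E_6A_2^2+30E_4^6A_2B_2+25E_4^4E_6B_2^2-48E_4^4E_6A_1^2A_2\\
&\quad+(-140E_4^5+60E_4^2E_6^2)A_1^2B_2+(74E_4^3E_6-10E_6^3)A_1^4\Bigr),\\
b_5&=\frac{1}{72E_4^5\Delta^3}\Bigl(
  (-21E_4^7+\underline{21E_4^4E_6^2})A_5-294E_4^6A_2A_3
  -\underline{770E_4^4E_6}B_2A_3\\
&\quad-\underline{840E_4^4E_6}A_2B_3-2200E_4^5B_2B_3+168E_4^5A_1^2A_3
  +480E_4^3E_6A_1^2B_3-621E_4^5A_1A_2^2\\
&\quad+3525E_4^4A_1B_2^2+1224E_4^4A_1^3A_2-240E_4^2E_6A_1^3B_2
  +(-456E_4^3+24E_6^2)A_1^5\Bigr),\\
b_6&=\frac{1}{13436928E_4^6\Delta^5}\Bigl(
  (-20E_4^{12}+40E_4^9E_6^2-20E_4^6E_6^4)B_6\\
&\quad+(-189E_4^{10}E_6+378E_4^7E_6^3-\underline{189E_4^4E_6^5})A_1A_5\\
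&\quad+(-9E_4^{10}E_6+9E_4^7E_6^3)A_2A_4
  +(-15E_4^{11}+15E_4^8E_6^2)B_2A_4\\
&\quad+(-180E_4^{11}+180E_4^8E_6^2)A_2B_4
  +(-300E_4^9E_6+300E_4^6E_6^3)B_2B_4\\
&\quad+(22E_4^9E_6-22E_4^6E_6^3)A_1^2A_4
  +(150E_4^{10}+120E_4^7E_6^2-270E_4^4E_6^4)A_1^2B_4\\
&\quad+(196E_4^{10}E_6-196E_4^7E_6^3)A_3^2
  +(1120E_4^{11}-1120E_4^8E_6^2)A_3B_3\\
&\quad+(1600E_4^9E_6-1600E_4^6E_6^3)B_3^2
  +(-2982E_4^9E_6+2982E_4^6E_6^3)A_1A_2A_3\\
&\quad+(-2520E_4^{10}-4410E_4^7E_6^2
  +\underline{6930E_4^4E_6^4})A_1B_2A_3\\
&\quad+(3360E_4^{10}-10920E_4^7E_6^2
  +\underline{7560E_4^4E_6^4})A_1A_2B_3\\
&\quad+(-19800E_4^8E_6+19800E_4^5E_6^3)A_1B_2B_3
  +(2016E_4^8E_6-2016E_4^5E_6^3)A_1^3A_3\\
&\quad+(-5920E_4^9+7360E_4^6E_6^2-1440E_4^3E_6^4)A_1^3B_3
  +(405E_4^9E_6+162E_4^6E_6^3)A_2^3\\
&\quad+(1215E_4^{10}+1620E_4^7E_6^2)A_2^2B_2+4725E_4^8E_6A_2B_2^2\\
&\quad+(1125E_4^9+1500E_4^6E_6^2)B_2^3
  +(-9477E_4^8E_6+5103E_4^5E_6^3)A_1^2A_2^2\\
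&\quad+(-9180E_4^9-5400E_4^6E_6^2)A_1^2A_2B_2
  +(20925E_4^7E_6-33075E_4^4E_6^3)A_1^2B_2^2\\
&\quad+(20304E_4^7E_6-9072E_4^4E_6^3)A_1^4A_2
  +(12780E_4^8+5400E_4^5E_6^2+540E_4^2E_6^4)A_1^4B_2\\
&\quad+(-11076E_4^6E_6+1512E_4^3E_6^3-36E_6^5)A_1^6\Bigr).
\end{align*}
}

\end{document}
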